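# The complete phase diagram of the continuum Potts gas with a Kac potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Masi, Merola, Presutti and Vignaud proved that the continuum Potts gas with $S\ge3$ colours and a Kac potential of the form $J*J$ has an activity at which $S+1$ phases coexist. We determine the phase diagram at every activity, for every continuous, nonnegative, positive definite kernel of finite range. For a sufficiently long interaction range there is exactly one transition. Below it the Gibbs measure is unique, at it there are $S+1$ translation-invariant pure phases, and above it there are exactly $S$. We also show that positive definiteness is exactly the condition under which mean-field thermodynamics is correct for all $S$.

## 1. Results

### The model

Fix $d\ge2$ and $S\ge3$. Let $V:\mathbb R^d\to[0,\infty)$ be continuous and even, with $\int V=1$ and $V(x)=0$ for $|x|_\infty\ge1$. Particles in $\mathbb R^d$ carry one of $S$ colours, and each colour has activity $Nz$. Particles at $x$ and $y$ have energy $V(x-y)/N$ if their colours differ, and do not interact otherwise.

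After rescaling space, this is the Potts gas with Kac potential $\gamma^dV(\gamma\,\cdot)$, inverse temperature $\beta$ and chemical potential $\lambda$, where
$$N=(\beta\gamma^d)^{-1},\qquad z=\beta e^{\beta\lambda}.$$
Write $P_N(z)$ for the pressure.

Let $A=\mathbf 1\mathbf 1^T-I$. For $u\in\mathbb R^S$ put $|u|=\sum_s|u_s|$. The mean-field free energy on $[0,\infty)^S$ is
$$f_z(u)=\tfrac12u\cdot Au+h_z(u),\qquad h_z(u)=\sum_su_s\big(\log(u_s/z)-1\big).$$
Its minimizers are known [2, 3]; see also [1, §1]. There is $z_*>0$ such that:

- for $z<z_*$ the only minimizer is a vector $\rho^0(z)$ with equal coordinates;
- for $z>z_*$ the minimizers are $\rho^1(z),\dots,\rho^S(z)$, where the $k$th coordinate of $\rho^k$ is strictly largest and the others are equal;
- at $z_*$ all $S+1$ vectors are minimizers, and $|\rho^0|<|\rho^1|$.

### Previous results

Uniqueness at small activity is classical. Georgii and Häggström [4] proved symmetry breaking at large activity, following Ruelle [5]. Whether the two regimes meet at a single activity is recorded as open in [6].

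The strongest result I know for this model is that of De Masi, Merola, Presutti and Vignaud [1, 2]. They take $V=J*J$, with $J$ a smooth symmetric probability kernel. For small $\gamma$ they find one chemical potential, within $O(\gamma^{1/2})$ of the mean-field value, with exactly $S+1$ translation-invariant pure phases. They make no claim at other chemical potentials. They conjecture that, in a small neighbourhood and among translation-invariant states, there is one phase below and $S$ above. They also suspect that mean-field behaviour requires some condition on $V$.

Related work treats other models: the lattice Kac–Potts model [7], hard-core Widom–Rowlinson models with two colours [8] or at large activity [9], and continuum liquid–vapour models [10, 11, 12].

### New results

**Theorem 1.** *Assume $\hat V\ge0$. There is $N_0=N_0(d,S,V)$ such that for every $N\ge N_0$ there is $z_c=z_c(N)$ with the following properties.*

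1. *For every $z<z_c$ there is exactly one Gibbs measure $\mu^0$. No invariance is assumed.*
2. *At $z=z_c$ the translation-invariant Gibbs measures are exactly the convex combinations of $S+1$ distinct tail-trivial measures $\mu^0,\dots,\mu^S$.*
3. *For every $z>z_c$ they are exactly the convex combinations of $S$ distinct tail-trivial measures $\mu^1,\dots,\mu^S$.*
4. *Colour permutations fix $\mu^0$ and permute $\mu^1,\dots,\mu^S$ accordingly. If $N\to\infty$ and $z\to z_0\in(0,\infty)$ through parameters at which $\mu^k$ exists, its vector of densities is $N(\rho^k(z_0)+o(1))$.*
5. *$P_N$ is continuously differentiable except at $z_c$, where its derivative jumps. Moreover $|z_c-z_*|\le C/N$.*

This proves the conjecture of [1] on the whole activity axis, with uniqueness among all Gibbs measures. It holds for all temperatures and chemical potentials as soon as $\beta\gamma^d\le1/N_0$. It locates the transition to $O(\gamma^d)$ instead of $O(\gamma^{1/2})$. It also weakens the hypothesis $V=J*J$ to $\hat V\ge0$, which is sharp in the following sense.

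**Theorem 2.** *We have $P_N(z)/N\to-\min f_z$ for all $S\ge3$ and $z>0$ if and only if $\hat V\ge0$.*

Non-translation-invariant states at $z\ge z_c$ are not classified here.

We use Lebowitz–Penrose coarse graining [13], the contour representation of [10, 1], and Zahradník's idea of stable phases [14]. Block couplings for this model appear in [2]. Uniqueness without invariance in lattice Pirogov–Sinai theory is due to Lebowitz and Mazel [15].

The main new ingredients are a Lorentzian decomposition of the free energy (Lemma 4) and an entropy argument for surface terms that needs no decay of correlations (Lemma 6 and Proposition 8). The only result imported from [1, 2] is the description of the mean-field minimizers.

### Conventions

A site $i\in\mathbb Z^d$ is identified with the cube $Q_i=i+[0,1)^d$. Distances are in the sup norm, and *adjacent* means at distance 1. Only equal or adjacent cubes interact. We write $X^{+r}$ for the $r$-neighbourhood of $X$, and $\partial X$ for the set of adjacent pairs $(i,j)$ with $i\in X$, $j\notin X$.

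For a vector-valued measure $u$, let $Ku=V*Au$, and let $u_X$ be its restriction to $X$. A configuration $\omega$ is a vector of counting measures, with energy $\frac1{2N}\langle\omega,K\omega\rangle$. Let $\nu_\Lambda$ be $e^{SNz|\Lambda|}$ times the Poisson law in $\Lambda$ with intensity $Nz$ per colour. Let $\mu_\Lambda^\omega$ be the Gibbs distribution in $\Lambda$ with boundary condition $\omega$.

We use these standard facts about nonnegative finite-range potentials.

- The pressure is the same for all boundary conditions, uniformly, and for tori.
- Gibbs distributions are dominated by the Poisson process of intensity $Nz$.
- Translation-invariant Gibbs measures exist. If $z_n\to z$, such measures at $z_n$ converge along a subsequence, together with their densities, to one at $z$.
- The total density of a translation-invariant Gibbs measure is a subgradient of the convex function $\log z\mapsto P_N(z)$.

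Finally, a Poisson trial state of bounded intensity $Nv$ gives, along cubes,
$$P_N(z)\ge-N\liminf\frac1{|\Lambda|}\int_\Lambda\Big(\tfrac12v\cdot Kv+h_z(v)\Big).\tag{1}$$
We assume $\hat V\ge0$ until the proof of Theorem 2. In particular $V(0)>0$.

## 2. The free energy functional

**Lemma 3.** *At every minimizer $\rho$ of $f_z$ the Hessian is positive definite. Moreover, for some $\kappa>0$,*
$$\langle y,(\rho^{-1}+K)y\rangle\ge\kappa\|y\|_2^2\qquad(y\in L^2(\mathbb R^d;\mathbb R^S)).\tag{2}$$

*Proof.* We have $\rho_s=ze^{-(A\rho)_s}$, so $\rho_se^{-\rho_s}$ does not depend on $s$. The Hessian is $\operatorname{diag}(\rho_s^{-1}-1)+\mathbf 1\mathbf 1^T\ge0$. Along a null vector $v$, the third derivative $-\sum v_s^3/\rho_s^2$ must vanish.

If the coordinates of $\rho$ are equal, degeneracy forces $\rho=\mathbf 1$. Then $v=(2,-1,-1,0,\dots)$ gives a contradiction.

Otherwise $\rho$ is a permutation of $(r^2,b,\dots,b)$ with $b<1<r$. A null vector can be normalized so that $v_s=\rho_s/(1-\rho_s)$ and $\sum v_s=-1$. The two conditions become
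$$\frac{(S-1)b}{1-b}=\frac1{r^2-1},\qquad\frac{(S-1)b}{(1-b)^3}=\frac{r^2}{(r^2-1)^3}.$$
Hence $b=1-r+1/r$. With this $b$, the function $\log b-b-\log r^2+r^2$ vanishes at $r=1$. While $b>0$ and $r>1$, its derivative is
$$(r-1/r)\big(2-2r-(1-1/r)^2\big)/b<0.$$
This contradicts $be^{-b}=r^2e^{-r^2}$.

Since $0\le\hat V\le1$, the symbol $\rho^{-1}+\hat VA$ is a convex combination of $\rho^{-1}$ and the Hessian. This gives (2). ∎

By the implicit function theorem, each minimizer continues to a smooth branch $\rho^k(z)$ of local minimizers at nearby activities.

Now fix $z_0$. Write $f=f_{z_0}$, $h=h_{z_0}$ and $p_0=-\min f$. Let $\rho^k$, $k\in\mathcal M$, be the minimizers of $f$. Put
$$D_i(v)=\min\Big\{1,\ \min_{k\in\mathcal M}\Big(\int_{\{i\}^{+1}}|v-\rho^k|\Big)^2\Big\},\qquad D=\sum_iD_i.$$

**Lemma 4.** *Let $v$ take values in $[0,ez_0]^S$. Suppose it is defined on a large torus, or on $\mathbb R^d$ and equal to some $\rho^k$ outside a bounded set. Then, with $c>0$ independent of $v$ and the torus,*
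$$\int\Big(\tfrac12v\cdot Kv+h(v)+p_0\Big)\ge cD(v).$$

*Proof.* Put $c_S=S/(S-1)$ and $\tilde u=u+\mathbf 1/(S-1)$. Define
$$q(u)=(\tilde u\cdot A\tilde u)^{1/2}=(u\cdot Au+2|u|+c_S)^{1/2},\qquad\ell(u)=q(u)-(2p_0+c_S)^{1/2},$$
$$B(u,u')=\tilde u\cdot A\tilde u'-q(u)q(u'),\qquad g=f+p_0-\tfrac12\ell^2.$$
The mean-field equation gives $p_0=\frac12\rho^k\cdot A\rho^k+|\rho^k|$, so $\ell(\rho^k)=0$. Since $A$ has signature $(1,S-1)$, the reverse Cauchy–Schwarz inequality gives $B\ge0$, and $B(\rho^j,\rho^k)>0$ for $j\ne k$.

Using $2B(u,u')=(\ell(u)-\ell(u'))^2-(u-u')\cdot A(u-u')$, the integral in the lemma equals
$$\int g(v)+\tfrac12\langle\ell(v),V*\ell(v)\rangle+\tfrac12\iint V(x-y)B(v(x),v(y))\,dx\,dy.\tag{3}$$
The middle term is nonnegative.

To bound $g$, write a nonzero vector as $tu$ with $t>0$ and $\ell(u)=0$. Put $E=u\cdot Au$, so that $p_0=E/2+|u|$. Then
$$f(tu)+p_0=t(f(u)+p_0)+\tfrac12E(t-1)^2+|u|(t\log t-t+1).$$
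Also $q(tu)$ is the Euclidean length of $(t\sqrt E,\sqrt{2t|u|},\sqrt{c_S})$. The triangle inequality gives $\ell(tu)^2\le E(t-1)^2+2|u|(\sqrt t-1)^2$. Therefore
$$g(tu)\ge t(f(u)+p_0)+2|u|\sqrt t\,\big(\sqrt t\log\sqrt t-\sqrt t+1\big).$$
Directly, $g(0)>0$. Together with Lemma 3, this gives $g(u)\ge c\min_k|u-\rho^k|^2$ on bounded sets.

Let $\rho^{k(x)}$ be a minimizer nearest to $v(x)$. By compactness,
$$g(v(x))+g(v(y))+B(v(x),v(y))\ge c\,1_{k(x)\ne k(y)}.$$
Let $Q=\{i\}^{+1}$. Divide each segment $[x,y]\subset Q$ into a fixed number of pieces so short that $V\ge V(0)/2$ on each increment. A linear change of variables gives
$$\iint_{Q^2}1_{k(x)\ne k(y)}\le C\iint_{Q^2}V(x-y)1_{k(x)\ne k(y)}.$$
Hence $\min_k\int_Q|v-\rho^k|^2\le C\int_Qg(v)+C\iint_{Q^2}VB$. Sum over $i$ and use (3). ∎

## 3. Contours and two estimates

In Sections 3–7 we consider a sequence of parameters with $N\to\infty$ and either

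- **(I)** $z\to z_0\in(0,\infty)$, with $\mathcal M$ and $\rho^k$ as above; or
- **(II)** $z\to\infty$, with $\mathcal M=\{1,\dots,S\}$.

All statements hold far enough along the sequence. Constants and $o(\cdot)$ terms are uniform in regions and boundary conditions. Put $\mathcal N=Nz$.

Fix small $\zeta,\delta>0$ with $1/\delta\in\mathbb N$, and an integer $R\ge2$; they are chosen later. Divide each cube into *cells* of side $\delta$. A cell with colour counts $n_s$ has *type* $k\in\mathcal M$ if

- in case (I), $|n_s/(N\delta^d)-\rho^k_s|\le\zeta$ for all $s$;
- in case (II), $\frac12\le n_k/(\mathcal N\delta^d)\le2$ and $n_s\le\zeta N\delta^d$ for $s\ne k$.

A site has *label* $k$ if all its cells have type $k$. Some sites have no label. A site is *correct* if all sites within distance 1 have a common label. It is *$k$-deep* if all sites within distance $R+1$ have label $k$.

A *contour* $\Gamma$ is a finite component of the non-deep sites, together with its labels. If $\Gamma_\circ$ is its set of incorrect sites, then $\Gamma=\Gamma_\circ^{+R}$. Its *hull* $\bar\Gamma$ is obtained by adding its *holes*, the finite components of $\Gamma^c$. Put $\Gamma^*=\Gamma^{+(R+2)}$.

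We use the following fact [16]:

**(T)** If $Y$ and $Y^c$ are connected, then the sites of $Y$ adjacent to $Y^c$ form a connected set.

Thus the labels next to $\Gamma$ are constant in each component of $\Gamma^c$. Extending by these constants gives a labelling $\eta^\Gamma$ of $\mathbb Z^d$. It agrees with the original labels on $\Gamma^*$ and is constant on the components of $\Gamma_\circ^c$. Its value at infinity is the *type* of $\Gamma$.

Hulls of non-adjacent contours are nested or non-adjacent. At most $C^n$ contours of size $n$ have a given site in their hull. If all but finitely many sites have label $k$, then every site without label $k$ lies in a hull, because by (T) the complement of the hulls is connected.

For $\Gamma$ of type $k$, define two sets of configurations in $\bar\Gamma$:

- $\mathcal E_\Gamma$: the labels on $\Gamma^*\cap\bar\Gamma$ are given by $\eta^\Gamma$;
- $\mathcal E^0_\Gamma$: the labels on $\Gamma^*\cap\bar\Gamma$ all equal $k$.

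Changing a configuration within $\mathcal E_\Gamma\cup\mathcal E^0_\Gamma$ does not affect which sites outside $\bar\Gamma$ are deep.

We will define a nonempty, colour-symmetric set of *stable* indices in $\mathcal M$. A site is *open* if it is not $k$-deep for any stable $k$. For $\Gamma$ of stable type, let $\mathcal C(\Gamma)\subset\bar\Gamma$ be the open cluster containing it. Applying (T) to its hull shows that every finite open cluster has this form.

Sections 4–6 prove the following two estimates.

**(P) Peierls estimate.** There are $c>0$ and $a=a(N,z)\in(0,1]$ such that, if $\Gamma$ has stable type $k$ and $\omega$ has label $k$ outside $\bar\Gamma$,
$$\mu_{\bar\Gamma}^\omega\big(e^{a|\mathcal C(\Gamma)|}1_{\mathcal E_\Gamma}\big)\le e^{-c\mathcal N|\Gamma|}\,\mu_{\bar\Gamma}^\omega(\mathcal E^0_\Gamma).$$

**(M) Local coupling.** Let $\Omega_k$ be the set of configurations with label $k$ everywhere. For each finite $U$ there is a Markov kernel $T_U$ on $\Omega_k$ that changes only $\omega_U$ and preserves $\mu_U^\omega(\cdot\mid\Omega_k)$. There is $1\le L\le C\log^2\mathcal N$ such that any $T_U(\omega,\cdot)$ and $T_{U'}(\omega',\cdot)$ have a coupling satisfying, for every $i$:

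- if $(\omega,U)$ and $(\omega',U')$ agree on $\{i\}^{+L}$, the outputs agree at $i$;
- if $\{i\}^{+L}\subset U\cap U'$, the outputs differ at $i$ with probability at most $\mathcal N^{-1/20}$.

## 4. The Peierls estimate in case (I)

### Coarse graining

An *environment* $(\Lambda,\chi)$ is a finite set $\Lambda$ with a map $\chi:\Lambda^c\to\mathcal M$ that is constant on components. A configuration $\omega$ in $\Lambda$ has *profile* $u$, equal to $\omega/N$ in $\Lambda$ and to $\rho^{\chi_i}$ at $i\notin\Lambda$. Sites $i\notin\Lambda$ have label $\chi_i$. Define
$$\mathcal F(u)=\sum_i\Big(\tfrac12\langle u_i,Ku\rangle+p_0+1_{i\notin\Lambda}h(\rho^{\chi_i})\Big).$$
Only finitely many terms are nonzero. We use the same definition when $\Lambda$ is a whole torus.

If $\chi\equiv k$, or on a torus, the mean-field equation gives
$$e^{-N\mathcal F(u)}d\nu_\Lambda=e^{-\frac N2\langle\xi,K\xi\rangle}(z/z_0)^{|\omega|}d\pi_\Lambda.\tag{4}$$
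Here $\xi=u-\rho^k$, $|\omega|$ is the number of particles, and $\pi$ is the Poisson law of intensity $N\rho^k$. Let $Z^k_\Lambda$ be the total mass of (4). Along cubes and tori,
$$|\Lambda|^{-1}\log Z^k_\Lambda\to p:=P_N(z)-Np_0.$$

Subdivide the cells into equal *microcells* of volume $\asymp N^{-1/2}$. Let $\bar u$ be the average of $u$ over microcells, and set $D_i(u)=D_i(\bar u)$. Let $m_i$ be the total mass of $u_i$, and let $\Delta_i=\int_{Q_i}|\bar u-\rho^k|$. Uniform continuity of $V$ gives
$$|\langle\xi_i,K\xi_j\rangle|\le C\Delta_i\Delta_j+o(1)(1+m_i)(1+m_j).\tag{5}$$
From the definitions, with $c_0=(\zeta\delta^d)^2$,
$$D_i\ge c_0\ \text{ if $i$ is incorrect},\qquad\Delta_j^2\le CD_i\ \text{ if $j$ has label $k$ and }|i-j|\le1.\tag{6}$$

Call a cube *perfect* if each microcell count is the integer part of its $\pi$-mean. This has $\pi$-probability $e^{-o(N)}$, and it implies label $k$ and $\Delta_i=o(1)$.

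**Lemma 5.** *There is $c_1>0$ such that, for every environment and every large torus,*
$$\int e^{-N\mathcal F(u)+c_1ND(u)}d\nu_\Lambda\le e^{o(N)|\Lambda|}.$$

*Proof.* Let $v=\min(\bar u,ez_0)$ coordinatewise. In each microcell, reduce the particle weights until the average density is $v$. This lowers $\mathcal F$, because the kernel of $K$ is nonnegative. Uniform continuity then gives $\mathcal F(u)\ge\mathcal F(v)-o(1)|\Lambda|$.

Since $n!\ge(n/e)^n$, the configurations with given $\bar u$ have $\nu_\Lambda$-mass at most $\exp(-N\int_\Lambda h_z(\bar u))$. Moreover,
$$h_z(\bar u)\ge h(v)+\tfrac12|\bar u-v|-o(1),\qquad D(u)\le D(v)+2\cdot3^d\int|\bar u-v|.$$
For small $c_1$, Lemma 4 bounds the contribution of each $\bar u$ by $\exp(o(N)|\Lambda|-\frac N4\int|\bar u-v|)$. Summing over the counts costs a factor at most $CN$ per microcell and colour, hence $e^{o(N)|\Lambda|}$ in total. ∎

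Lemma 5 and the lower bound from perfect cubes give
$$p=o(N).\tag{7}$$

### Surface terms

Let $\mathsf n(\omega)$ be the number of sites of $\Lambda$ without label $k$.

**Lemma 6.** *For every $\alpha>0$ there is $\epsilon\in(0,1)$ with the following property. There are colour-symmetric numbers $t_k=t_k(N,z)\in[0,1]$ such that, for every finite $\Lambda$,*
$$Z^k_\Lambda\big(\mathsf n\le\tfrac\epsilon2|\Lambda|\big)\le e^{(p-\epsilon t_k/2)|\Lambda|+\alpha N|\partial\Lambda|}.\tag{8}$$
*If $t_k=0$, then also*
$$Z^k_\Lambda\ge e^{p|\Lambda|-\alpha N|\partial\Lambda|}.\tag{9}$$

*Proof.* Multiply (4) by $e^{-t\mathsf n}$, where $t\ge0$. Write the result in a region $X$ as $e^{-\Phi_X}d\pi_X$, with mass $Z_X(t)$. Take a large torus $T\supset\Lambda^{+1}$, and put $p_T(t)=|T|^{-1}\log Z_T(t)$.

The quantity $-p_T'(t)$ is the probability that a site lacks label $k$. It decreases to zero as $t\to\infty$. Let $t=t_T$ be the smallest $t\ge0$ at which it is at most $\epsilon$. Then
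$$p_T(0)-t\le p_T(t)\le p_T(0)-\epsilon t.\tag{10}$$
Let $\mu$ and $\mu'$ be the normalized measures in $T$ and $\Lambda$ at this $t$.

*Pair energies are small.* Adding a particle to a cube that already holds more than $CN$ particles does not change $\mathsf n$ and does not lower $\mathcal F$. So the law of the count satisfies $(n+1)\Pr(n+1)\le SNz\Pr(n)$ for $n>CN$. Hence $m_i$ has bounded fourth moments under both $\mu$ and $\mu'$.

Perfect cubes give $Z_T(t)\ge e^{-o(N)|T|}$, uniformly in $t$. By Lemma 5 and Jensen's inequality, $\mu(D_i)=o(1)$. By (6) and Cauchy–Schwarz, $\mu(\Delta_i^2)\le o(1)+C\sqrt\epsilon$.

Choose $\epsilon$ small. By (5), $N|\langle\xi_i,K\xi_j\rangle|$ has mean at most $\alpha N/2$ whenever one cube has a $\mu$-marginal and the other a $\mu$- or $\mu'$-marginal.

*Entropy.* Let $I(X)$ be the relative entropy of the marginal $\mu_X$ with respect to $\pi_X$. Shearer's inequality [17] gives $I(X)\le I(T)|X|/|T|$. Indeed, order the sites and use the chain rule. Each term increases when one conditions on all earlier sites of $T$. Then average over the translates of $X$.

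Consequently $G(X):=-I(X)-\mu(\Phi_X)$ satisfies
$$G(X)\ge p_T(t)|X|-\tfrac12\alpha N|\partial X|.$$
The finite-volume variational principle gives $\log Z_\Lambda(t)\ge G(\Lambda)$. Applied on $T$ to the trial state $\mu'\otimes\mu_{T\setminus\Lambda}$, it gives
$$p_T(t)|T|\ge\log Z_\Lambda(t)+G(T\setminus\Lambda)-\tfrac12\alpha N|\partial\Lambda|.$$
Thus $\big|\log Z_\Lambda(t)-p_T(t)|\Lambda|\big|\le\alpha N|\partial\Lambda|$.

The left side of (8) is at most $e^{t\epsilon|\Lambda|/2}Z_\Lambda(t)$, while $Z^k_\Lambda\ge Z_\Lambda(t)$. Use (10), let $T$ grow, and put $t_k=\min(1,\liminf_Tt_T)$. ∎

### Cutting out a contour

Let $\Gamma$ be a contour of a profile $u$, and let $X=\Gamma_\circ^{+j}$ with $1\le j\le R$. On each component $Y$ of $X^c$, the labelling $\eta^\Gamma$ has a constant value $k_Y$. Define:

- $u^X$ to be $u$ on $X$ and $\rho^{k_Y}$ on each $Y$;
- $u^Y$ to be $u$ on $Y$ and $\rho^{k_Y}$ elsewhere.

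Both sites of every pair in $\partial Y$ have label $k_Y$. So these are profiles of environments on $\Lambda\cap X$ and $\Lambda\cap Y$, determined by $(\Lambda,\chi,\Gamma,j)$.

**Lemma 7.** *There are $R$ and $c_2>0$ such that, for every $u$ and every contour $\Gamma$ of $u$, some $j\in\{1,\dots,R\}$ satisfies*
$$\mathcal F(u)\ge c_2|\Gamma|+\big[\mathcal F(u^X)-c_1D(u^X)\big]+\sum_Y\mathcal F(u^Y).$$

*Proof.* Expanding the quadratic form, one pair of cubes at a time, gives
$$\mathcal F(u)=\mathcal F(u^X)+\sum_Y\mathcal F(u^Y)+\sum_Y\big\langle(u-\rho^{k_Y})_X,K(u-\rho^{k_Y})_Y\big\rangle.$$
Put $d_j=\sum_{i\in\Gamma_\circ^{+j}}D_i(u)$. By (5) and (6), the last sum has absolute value at most $C_1(d_j-d_{j-1})+o(1)|\Gamma|$, with $C_1$ independent of $R$.

Let $\theta=c_1/(2C_1)$. Choose $R$ so that $c_0(1+\theta)^R>(2R+1)^d$. Since $d_0\ge c_0|\Gamma_\circ|$ and $d_R\le(2R+1)^d|\Gamma_\circ|$, some $j$ satisfies $d_j-d_{j-1}\le\theta d_{j-1}$. The claim follows because
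$$D(u^X)\ge d_{j-1}\ge c_0(2R+1)^{-d}|\Gamma|.\qquad∎$$

Apply Lemma 6 with $\alpha=c_2/(10\cdot3^d(2R+5)^d)$. Call $k$ *stable* if $t_k=0$. Put
$$a=\tfrac\epsilon2\min\big(\{1\}\cup\{t_k:t_k>0\}\big).$$
For finite $W\subset\mathbb Z^d$, let $\mathcal C(u,W)$ be the union of the open clusters of $u$ that meet $W$.

**Proposition 8.** *For every environment and every finite $W$,*
$$\int e^{-N\mathcal F(u)+a|\mathcal C(u,W)\cap\Lambda|}d\nu_\Lambda\le\Psi:=e^{p|\Lambda|+2\alpha N|\partial\Lambda|+|W|}.$$

*Proof.* We use induction on $|\Lambda|$, and for fixed $|\Lambda|$ on $|W|$. The case $\Lambda=\emptyset$ is trivial.

First bound the contribution of configurations with a given contour $\Gamma$ and a given $j$ from Lemma 7. Put $W_Y=(W\cup\Gamma^*)\cap Y$. Following an open path until it first meets $W\cup\Gamma^*$ shows that
$$|\mathcal C(u,W)\cap\Lambda|\le|\Gamma^*|+\sum_Y|\mathcal C(u^Y,W_Y)\cap\Lambda\cap Y|.\tag{11}$$

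Every incorrect site is within distance 1 of $\Lambda$, so $X$ meets $\Lambda$. The induction hypothesis therefore applies to each $\Lambda\cap Y$, and Lemma 5 applies to $\Lambda\cap X$. We have
$$\sum_Y|\partial(\Lambda\cap Y)|\le|\partial\Lambda|+3^d|\Gamma|,\qquad\sum_Y|W_Y|\le|W|+|\Gamma^*|.$$
By Lemma 7 and (7), the contribution is at most $e^{-c_2N|\Gamma|/2}\Psi$.

Let $k$ be the value of $\chi$ at infinity. Summing over $j$ and over the contours whose hull contains a given site, we obtain:

$(*)$ For each site $i$, the configurations in which $i$ lacks label $k$ contribute $o(1)\Psi$.

There are three cases.

1. *$\chi$ is not constant.* Apply $(*)$ to a site with $\chi_i\ne k$.

2. *$\chi\equiv k$ is stable and there is $w\in W$.* If $w$ is not open, it can be removed from $W$. By induction these configurations contribute at most $e^{-1}\Psi$. If $w$ is open, some site within distance $R+1$ lacks label $k$, and $(*)$ applies.

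3. *$\chi\equiv k$, and either $k$ is unstable or $W=\emptyset$.* By (8) and the choice of $a$, the configurations with $\mathsf n\le\epsilon|\Lambda|/2$ contribute at most $e^{-\alpha N}\Psi$. For the others,
$$1\le\frac2{\epsilon|\Lambda|}\sum_{i\in\Lambda}1\{i\text{ lacks label }k\},$$
so they contribute $o(1)\Psi$ by $(*)$. ∎

Some index is stable. Otherwise every site would be open, and Proposition 8 with $W=\{0\}$ and large cubes would give $p\le p-a$.

### Proof of (P)

Use the environment $(\bar\Gamma^{+1},k)$, with the configuration outside $\bar\Gamma$ fixed to be $\omega$. Then $\mu^\omega_{\bar\Gamma}$ is proportional to $e^{-N\mathcal F}\nu_{\bar\Gamma}$.

Split $\mathcal E_\Gamma$ according to the value of $j$ in Lemma 7. Let $Y_0$ be the infinite component of $X^c$, and let $U=Y_0^c$. The events $\mathcal E_\Gamma$ and $\mathcal E_\Gamma^0$ impose the same conditions on $Y_0$. Fix a configuration there satisfying them, and integrate over $U$.

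Every component of $\Gamma^c$ meeting $Y_0$ has a $k$-deep boundary, so $\mathcal C(\Gamma)\cap Y_0\subset\Gamma$. Bound the rest of the cluster as in (11). Lemmas 5 and 7 and Proposition 8 bound the integral on the left of (P) by
$$\exp\big(-N\mathcal F(u^{Y_0})+p|U|-\tfrac34c_2N|\Gamma|\big).$$

For the right side, make the cubes of $U\cap\Gamma^*$ perfect and leave $U'=U\setminus\Gamma^*$ unrestricted. These configurations belong to $\mathcal E^0_\Gamma$. The set $U'$ is not adjacent to $Y_0$, and $|\partial U'|\le3^d|\Gamma^*|$.

By (5), a perfect cube has interaction $o(N)(1+m_j)$ with an adjacent cube $j$ in (4). These masses are bounded in $Y_0$, and they have bounded mean under the normalized measure (4) in $U'$. Jensen's inequality, (7) and (9) give the lower bound
$$e^{-N\mathcal F(u^{Y_0})-o(N)|\Gamma|}Z^k_{U'}\ge\exp\big(-N\mathcal F(u^{Y_0})+p|U|-\tfrac14c_2N|\Gamma|\big).$$
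Integrate over $Y_0\cap\bar\Gamma$ and sum over $j$. ∎

## 5. The local coupling in case (I)

Here $\rho=\rho^k(z)$ is the local minimizer at the actual activity. We write $\xi=\omega/N-\rho$, and $\pi$ is Poisson with intensity $N\rho$.

Choose $\epsilon_1,\theta>0$ small. Suppose $|\log(\tilde\rho/\rho)|\le4\epsilon_1$. Suppose $w>0$ is constant on cubes, with ratio at most $e^\theta$ between adjacent cubes. Since $\|wKw^{-1}-K\|\le S(e^\theta-1)$, inequality (2) gives
$$\langle w^2y,(\tilde\rho^{-1}+K)y\rangle\ge\tfrac\kappa2\|wy\|_2^2\tag{12}$$
for compactly supported $y$. This is the Combes–Thomas device.

Choose $\zeta,\delta$ so small that $|K\xi_X|\le\epsilon_1$ for every $\omega\in\Omega_k$ and every set of sites $X$. This choice precedes that of $R$.

For a field $b$ on $\Lambda$ with $|b|\le\epsilon_1$, let $\mathbb E_b$ be expectation for the probability measure proportional to
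$$1_{\Omega_k}\exp\big(-\tfrac N2\langle\xi_\Lambda,K\xi_\Lambda\rangle-N\langle\xi_\Lambda,b\rangle\big)\,d\pi_\Lambda.$$
For $b=K\xi_{\Lambda^c}$ this is $\mu_\Lambda^\omega(\cdot\mid\Omega_k)$. Put $\phi=K\xi_\Lambda+b$.

Given the other colours, colour $s$ is independent over cells. In a cell it is a Poisson process of intensity $N\rho_se^{-\phi_s}$, conditioned on its count $n$ lying in the interval $J$ prescribed by type $k$. Let $\lambda$ be the total intensity in the cell, and let $\lambda'$ be the point of $J$ nearest to $\lambda$. On the cell set
$$\sigma_s=\rho_se^{-\phi_s}\lambda'/\lambda,\qquad y=(\sigma-\rho)1_\Lambda.$$

Consecutive probabilities of $n$ have ratio $\lambda/(n+1)$. So their logarithms have second differences at most $-c/N$, and a mode lies within 1 of $\lambda'$. Hence the conditional mean of $(n-\lambda')^2$ is at most $CN$. Given $n$, the positions are independent.

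Write $N\bar\sigma_s$ for the exact conditional intensity. We obtain, for $X\subset\Lambda$ and all $x$,
$$\mathbb E_b|K(\xi-y)_X(x)|^2\le C/N,\qquad|\bar\sigma-\sigma|\le CN^{-1/2}.\tag{13}$$

**Lemma 9.** *Let $w_i=e^{-\theta|i-j|}$ on $Q_j$. Then*
$$\mathbb E_b\int_{Q_i}|y|^2\le\frac CN+C\int_\Lambda w_i^2|b|^2.$$

*Proof.* The number $N\delta^d\rho_s$ lies in the middle third of $J$. So $\lambda'$ lies between it and $\lambda$. Thus $|\log(\sigma/\rho)|\le4\epsilon_1$, and $\log(\lambda'/\lambda)\int y_s\le0$ on each cell.

By the mean value theorem, $\log(\sigma/\rho)=y/\tilde\rho$ with $\tilde\rho$ between $\rho$ and $\sigma$. Therefore, on $\Lambda$,
$$(\tilde\rho^{-1}+K)y=\log(\lambda'/\lambda)-K(\xi_\Lambda-y)-b.$$
Pair with $w_i^2y$. The first term on the right contributes a nonpositive amount. Now use (12), Cauchy–Schwarz and (13). ∎

The field $(K\xi_\Lambda)_s$ does not depend on colour $s$. Hence $\mathbb E_0\langle\xi_\Lambda,K\xi_\Lambda\rangle=\mathbb E_0\langle(\bar\sigma-\rho)_\Lambda,K\xi_\Lambda\rangle$, which is $O(|\Lambda|/N)$ by (13) and Lemma 9. Nonnegativity of relative entropy gives a bound needed in Section 8:
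$$\log\pi_\Lambda\big(1_{\Omega_k}e^{-\frac N2\langle\xi_\Lambda,K\xi_\Lambda\rangle}\big)\le-\tfrac N2\mathbb E_0\langle\xi_\Lambda,K\xi_\Lambda\rangle\le C|\Lambda|.\tag{14}$$

**Lemma 10.** *Let $r=\lceil\log^2N\rceil$ and $|\Lambda|\le Cr^d$. Let $b^0,b^1$ be fields as above with $\|b^j\|_{L^2(\Lambda)}^2\le N^{-0.9}$, equal outside a set of sites $E$. Then the two laws, restricted to $\Lambda'=\Lambda\setminus E^{+r}$, are within $N^{-1/3}$ in total variation.*

*Proof.* Put $\varphi=b^1-b^0$ and $b=b^0+t\varphi$. For $|G|\le1$ depending only on $\Lambda'$,
$$\tfrac d{dt}\mathbb E_bG=-N\operatorname{Cov}_b(G,\langle\xi_\Lambda,\varphi\rangle).$$
Let $\tilde\rho=\rho e^{-b}$. By (12), the equation $v+K(\tilde\rho v)=\varphi$ on $\Lambda$ has a solution supported in $\Lambda$. Take the version satisfying it pointwise. Using (12) with $w=e^{\theta\operatorname{dist}(\cdot,E)}$ gives
$$\|v\|_2\le CN^{-0.45},\qquad\|v_{\Lambda'}\|_2\le Ce^{-\theta r}.$$

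We have $\langle\xi_\Lambda,\varphi\rangle=\langle\xi_\Lambda+\tilde\rho K\xi_\Lambda,v\rangle$. The part $v_{\Lambda'}$ contributes at most $C\|v_{\Lambda'}\|_1$ to the covariance.

In cells outside $\Lambda'$, conditioning replaces $\omega/N$ by $\bar\sigma$. Their contribution is therefore
$$\operatorname{Cov}_b\big(G,\langle\bar\sigma-\tilde\rho+\tilde\rho K\xi_\Lambda,v_{\Lambda\setminus\Lambda'}\rangle\big).$$

By (13) and Lemma 9, $\mathbb E_b|K\xi_\Lambda(x)|^2\le CN^{-0.9}$ for every $x$. If $\int|\phi|^2$ over a cell is below a small constant, then $\lambda$ lies in $J$ at distance at least $cN$ from its endpoints. In that case $|\bar\sigma-\rho e^{-\phi}|\le C/N$. By Markov's inequality, the opposite event has probability at most $CN^{-0.9}$.

Since $\rho e^{-\phi}=\tilde\rho e^{-K\xi_\Lambda}$, Taylor's formula gives, pointwise,
$$\mathbb E_b|\bar\sigma-\tilde\rho+\tilde\rho K\xi_\Lambda|\le CN^{-0.9}.$$
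Hence $|\frac d{dt}\mathbb E_bG|\le CN|\Lambda|^{1/2}(N^{-1.35}+e^{-\theta r})\le N^{-1/3}$. ∎

### Proof of (M)

Put $L_0=4(d+1)r$. Let $G_t$ be the set of sites with some coordinate congruent to $tL_0$ modulo $(d+1)L_0$. Its complement consists of mutually non-adjacent boxes. By the pigeonhole principle:

$(**)$ No site is at distance less than $L_0/2$ from each of $d+1$ consecutive sets $G_t$.

The kernel $T_U$ has rounds $t=0,\dots,2d+1$. Round $t$ resamples the part $\Lambda$ of $U$ in each box of $G_t^c$ from $\mu_\Lambda^\omega(\cdot\mid\Omega_k)$.

If $U$ and $U'$ agree in a box, couple the two samples maximally on the set $\Lambda'$ of Lemma 10, where $E$ is the set of sites on which the boundary fields differ. Otherwise sample independently. The construction has range $L=(2d+2)(d+1)L_0$, and the first assertion of (M) follows.

For the second assertion, locality lets us take $U=U'=\mathbb Z^d$. Let $M_t(i)\le C$ be the mean of $\|K\xi_i\|_2^2$ after round $t$ in either copy. By (13) and Lemma 9,
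$$M_t(i)\le\frac CN+C\sum_{j\in G_t}e^{-\theta|i-j|}M_{t-1}(j)\le\frac{C'}N+C'\max_{j\in G_t,\ |j-i|\le r}M_{t-1}(j),$$
where an empty maximum is zero. Iterating $d+1$ times and using $(**)$ gives $M_t\le C/N$ for $t\ge d$.

By Markov's inequality and Lemma 10, in each of the last $d+1$ rounds the coupling in a given box fails with probability at most $Cr^dN^{-0.1}$. If it succeeds, every disagreement in that box is within distance $r+1$ of an earlier disagreement on $G_t$. By $(**)$, a final disagreement at $i$ therefore requires a failure in one of boundedly many boxes. Its probability is at most $\mathcal N^{-1/20}$. ∎

## 6. Both estimates in case (II)

Declare every colour stable, and take $R=2$ and $a=1$. Then $\mathcal C(\Gamma)=\Gamma$. Choose $\delta$ so that $V\ge v_0>0$ on $[-2\delta,2\delta]^d$. Choose $\zeta$ so that $3^dS\zeta\|V\|_\infty\le1/4$.

In a cube with label $k$, call colour $k$ the *majority* and the other colours *minorities*. The total field exerted by minority particles is at most $1/4$.

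### Proof of (P)

Let $E$ be one cell or two adjacent cells. We claim that its partition function with empty boundary condition is at most $e^{\mathcal N|E|+o(\mathcal N)}$. We also claim that the part where two cells have no common type is at most $e^{\mathcal N(|E|-c)}$.

Let $k$ be a most frequent colour in $E$, with $n_k$ particles, and let $m$ count the others. The energy is at least $v_0n_km/N\ge v_0m^2/(SN)$. So the configurations with $m>Nz^{3/4}$ contribute at most $\exp(S\mathcal N|E|-v_0\mathcal N\sqrt z/S)$, which is negligible.

For $m\le Nz^{3/4}$, the other colours have total $\nu$-mass $e^{o(\mathcal N)}$. Colour $k$ contributes at most $\exp(\mathcal N|E|e^{-v_0m/N})$. This proves the first claim, and the second when $m>\zeta N\delta^d$. In the remaining case, the count of colour $k$ in some cell lies outside $[\frac12,2]\mathcal N\delta^d$. The Poisson tail bound then gives the factor $e^{-c\mathcal N}$.

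Now let $\Gamma$ have type $k$, and fix the configuration outside $\Gamma$ consistently with $\mathcal E_\Gamma$. Let $b\le1/4$ be the field exerted on $\Gamma$ by minority particles in the adjacent cubes. It vanishes on $\Gamma_\circ^{+1}$.

The set $\Gamma_\circ^{+1}$ contains at least $5^{-d}|\Gamma_\circ|$ disjoint pairs of adjacent cells with no common type. These pairs can be specified in at most $C^{|\Gamma|}$ ways. Keep only these interactions involving particles in $\Gamma$:

- those within the chosen pairs;
- those within each remaining cell of $\Gamma_\circ^{+1}$;
- those between $b$ and the majority particles of $\Gamma\setminus\Gamma_\circ^{+1}$.

The discarded interactions are nonnegative. So the partition function in $\Gamma$ with the prescribed labels is at most
$$\exp\Big(\mathcal N\int_\Gamma e^{-b}-c\mathcal N|\Gamma|\Big).$$

In each hole, exchange colour $k$ with the colour labelling its boundary. This preserves $\nu$, the energy within the hole, and $b$. It maps the conditions of $\mathcal E_\Gamma$ in the holes bijectively to those of $\mathcal E_\Gamma^0$.

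After this exchange, fill $\Gamma$ with colour $k$ only. Since $e^{-b}\in[\frac34,1]$, the configurations with label $k$ have weight at least $2^{-|\Gamma|}\exp(\mathcal N\int_\Gamma e^{-b})$. Integrating over the holes proves (P). ∎

### Proof of (M)

A *sweep* resamples the colours in $U$ one at a time within $\Omega_k$, with the majority last. In each cell the conditional law is Poisson with intensity $\mathcal Ne^{-\psi}$, conditioned on an interval of counts, where $\psi$ is the field of the other colours.

For the majority, the total intensity lies in $[\frac34\bar\lambda,\bar\lambda]$, with $\bar\lambda=\mathcal N\delta^d$. For a minority, $\psi\ge v_0\delta^dz/2$, so the total intensity is at most $\bar\lambda=\mathcal N\delta^de^{-cz}$. In both cases the conditioning event has probability at least $1/2$. So the conditional mean and variance of the count are at most $2\bar\lambda$.

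Given two fields, couple the counts monotonically and the positions maximally. The derivative of the mean count with respect to the logarithm of the intensity is the variance. Hence the expected number of unmatched particles is at most $C\bar\lambda\|\psi-\psi'\|_\infty$.

Each unmatched particle changes the field by at most $C/N$. A minority update thus has Lipschitz constant $Cze^{-cz}$, and the majority update has constant $Cz$. A sweep therefore multiplies the largest expected number of unmatched particles per cube by at most $Cz^2e^{-cz}\le1/2$.

Initially this number is at most $C\mathcal N$. Let $T_U$ consist of $r=\lceil\log^2\mathcal N\rceil$ sweeps. Then (M) holds with $L=Sr$. ∎

## 7. Classification of Gibbs measures

This section uses only (P) and (M), so it covers both cases.

For finite $\Lambda$ with connected complement, let $\mathcal A^k(\Lambda)$ be the event that all sites of $\Lambda$ within distance $R+2$ of $\Lambda^c$ have label $k$.

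**Proposition 11.** *Let $k$ be stable. As $\operatorname{dist}(0,\Lambda^c)\to\infty$, the measures $\mu_\Lambda^\omega(\cdot\mid\mathcal A^k(\Lambda))$ converge locally in total variation, uniformly in $\omega\in\Omega_k$. The limit $\mu^k$ is a $\mathbb Z^d$-invariant Gibbs measure. Under it, a site has label $k$ with probability $1-o(1)$.*

*Proof.* For a contour of type $k$ with $\Gamma^{+1}\subset\Lambda$, put
$$w(\Gamma|\omega)=\mu_{\bar\Gamma}^\omega(\mathcal E_\Gamma)/\mu_{\bar\Gamma}^\omega(\mathcal E_\Gamma^0)\le e^{-c\mathcal N|\Gamma|}.$$
This depends only on $\omega$ in $\Gamma^{+1}$. Give all other contours weight zero. On pairs $(\omega_\Lambda,\mathcal G)$, where $\mathcal G$ is a family of disjoint, non-adjacent contours, consider the measure
$$1_{\Omega_k}(\omega)\prod_{\Gamma\in\mathcal G}w(\Gamma|\omega)\,\mu_\Lambda^\omega(d\omega_\Lambda).\tag{15}$$
Its total mass is $\mu_\Lambda^\omega(\mathcal A^k(\Lambda))$. After normalization, resampling each maximal hull from $\mu_{\bar\Gamma}^\omega(\cdot\mid\mathcal E_\Gamma)$ produces $\mu_\Lambda^\omega(\cdot\mid\mathcal A^k(\Lambda))$.

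Both statements follow by induction on $|\Lambda|$. Decompose $\mathcal A^k(\Lambda)$ according to the contours with maximal hulls. Replace each $\mathcal E_\Gamma$ by $\mathcal E_\Gamma^0$, at the price of the factor $w(\Gamma|\omega)$. The event $\mathcal E_\Gamma^0$ prescribes label $k$ on $\Gamma$ and $\mathcal A^k(Y)$ in each hole $Y$, where the induction hypothesis applies.

Now take two regions $\Lambda,\Lambda'$ with any boundary conditions in $\Omega_k$. Put
$$\varphi_n(i)=2^{-n}+\exp\big(1-\operatorname{dist}(i,(\Lambda\cap\Lambda')^c)/L\big).$$
We construct couplings of the normalized measures (15) with $\Pr(\omega_i\ne\omega'_i)\le\varphi_n(i)$. Any coupling works for $n=0$. Given one for $n$, perform two steps, each preserving both marginals.

*Step 1: resample the contours given the particles.* Run the two finite single-contour heat-bath chains with common randomness, and take the limit of the time-averaged laws. Let
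$$q(i)=\sum_{\Gamma\ni i}\Pr(\Gamma\in\mathcal G\triangle\mathcal G').$$
An update of $\Gamma$ produces a disagreement with probability at most $e^{-c\mathcal N|\Gamma|}$. It can do so only if its two weights differ, or if some contour meeting $\Gamma^{+1}$ disagrees. Stationarity gives
$$q(i)\le\sum_{\Gamma\ni i}e^{-c\mathcal N|\Gamma|}\sum_{j\in\Gamma^{+1}}\big(\varphi_n(j)+q(j)\big).$$
Since $\varphi_n(j)\le e^{|i-j|/L}\varphi_n(i)$, taking the supremum of $q/\varphi_n$ yields $q\le e^{-c'\mathcal N}\varphi_n$.

*Step 2: update the particles.* Apply (M) with $U=\Lambda\setminus\bigcup_{\Gamma\in\mathcal G}\Gamma^{+1}$ and the analogous $U'$. If $\{i\}^{+L}\not\subset\Lambda\cap\Lambda'$, then $\varphi_{n+1}(i)\ge1$ and there is nothing to prove.

Otherwise, given the particles, $\{i\}^{+L}\subset U\cap U'$ except with probability $CL^de^{-c'\mathcal N}$. So the new probability of disagreement at $i$ is at most
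$$CL^d\big(e^{-c'\mathcal N}+\mathcal N^{-1/20}+L^de^{-c'\mathcal N}\big)\varphi_n(i)\le\tfrac12\varphi_n(i)\le\varphi_{n+1}(i).$$

Thus both particles and contours can be made to agree on any fixed box with probability tending to one as the regions grow. Uniformly in the regions, a contour of large diameter is unlikely to have a hull meeting a fixed finite set. The reconstruction after (15) now gives the Cauchy property.

The DLR equations pass to the limit. Independence of the chosen regions gives $\mathbb Z^d$-invariance. A site without label $k$ lies in a hull, which has probability $o(1)$. ∎

**Proposition 12.** *Let $\mu$ be a Gibbs measure. If $\mu$ is $\mathbb Z^d$-invariant, or if only one index is stable, then almost surely all open clusters are finite.*

*Proof.* For distinct contours $\Gamma_1,\dots,\Gamma_m$ of stable types,
$$\mu\Big(\prod_je^{a|\mathcal C(\Gamma_j)|}1\{\Gamma_j\text{ is a contour}\}\Big)\le\prod_je^{-c\mathcal N|\Gamma_j|}.$$
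To see this, apply the DLR equation and (P) to a hull containing none of the other contours. Passing from $\mathcal E_\Gamma$ to $\mathcal E_\Gamma^0$ leaves the other factors unchanged, so the argument can be repeated.

Let $\mathcal C^f(W)$ be the union of the finite open clusters meeting $W$. Each contains its own point of $W$, so
$$\mu\big(e^{a|\mathcal C^f(W)|}\big)\le\Big(1+\sum_{\Gamma:\,0\in\bar\Gamma}e^{-c\mathcal N|\Gamma|}\Big)^{|W|}\le e^{|W|}.\tag{16}$$

In the rest of this proof $N,z$ are fixed, and constants may depend on them. Let $B_n=\{0\}^{+n}$. Let $O_n$ be the event that every cube of $B_{2n}$ has at most $\log n$ particles. By Poisson domination, $O_n$ holds eventually, almost surely.

Fix a stable $k$. For $\Sigma\subset B_n\setminus B_{n-1}$, *sealing* $\Sigma$ means giving label $k$ to all sites of $\Sigma^{+(R+1)}$. This closes $\Sigma$ and does not affect openness at distance at least $2R+3$ from it. Given an outside configuration compatible with $O_n$, these labels have conditional probability at least $e^{-C|\Sigma|\log n}$.

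Put $W=\Sigma^{+(2R+3)}$. Suppose sealing turns every configuration in an event $\mathcal H$ into one with $|\mathcal C^f(W)|\ge m-|W|$. Then (16) gives
$$\mu(\mathcal H\cap O_n)\le e^{C|\Sigma|\log n-am}.\tag{17}$$

*Invariant case.* Suppose a site belongs to an infinite open cluster with probability $\vartheta>0$. With probability at least $\vartheta/2$, at least $m=\vartheta|B_n|/2$ sites of $B_n$ do so. Seal $\Sigma=B_n\setminus B_{n-1}$. Those sites that lie outside $W$ now belong to $\mathcal C^f(W)$. This contradicts (17) for large $n$.

*One stable index.* Let $\mathcal C_n$ be the set of sites joined to $0$ by an open path within $B_n$, and let $\Sigma_n=\mathcal C_n\setminus B_{n-1}$. Then $|\Sigma_n|\le|\mathcal C_n|-|\mathcal C_{n-1}|$. If the cluster of $0$ is infinite, then
$$1\le|\Sigma_n|\le n^{-1/2}|\mathcal C_n|\tag{18}$$
for infinitely many $n$. Otherwise $|\mathcal C_n|$ would grow faster than any polynomial.

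Since $k$ is the only stable index, sealing creates no open sites. So after $\Sigma_n$ is sealed, $\mathcal C_n\setminus W\subset\mathcal C^f(W)$. By (17), the probability that both (18) and $O_n$ hold is at most
$$\sum_{s\ge1}|B_n|^se^{s(C\log n-a\sqrt n)}.$$
This is summable over large $n$. By Borel–Cantelli the cluster of $0$ is finite, and the same argument applies to every site. ∎

**Proposition 13.** *The measures $\mu^k$, with $k$ stable, are distinct, tail-trivial and $\mathbb R^d$-invariant. Every $\mathbb Z^d$-invariant Gibbs measure is a convex combination of them. If only one index is stable, the Gibbs measure is unique.*

*Proof.* Let $\mu$ be a Gibbs measure whose open clusters are finite. Remove from $B_n$ all open clusters meeting $B_{n-1}^c$. Let $\Lambda_n$ be the remaining component containing $0$. Its complement is connected, and $\operatorname{dist}(0,\Lambda_n^c)\to\infty$ almost surely. By (T), its inner boundary is $k$-deep for a single stable $k=k_n$.

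The event $\{\Lambda_n=\Lambda,\ k_n=k\}$ is the intersection of $\mathcal A^k(\Lambda)$ with an event determined outside $\Lambda$. Indeed, it depends only on labels within distance $R+2$ of $\Lambda^c$. The DLR equations and Proposition 11 give, for bounded local $G$,
$$\mu(G)-\sum_k\mu(k_n=k)\,\mu^k(G)\longrightarrow0.$$
So $\mu$ is a convex combination of the $\mu^k$. With Proposition 12, this proves the last two assertions.

By its label probabilities, each $\mu^k$ is a distinct extreme point of their convex hull. Conditioning $\mu^k$ on a tail event gives a Gibbs measure with finite open clusters, hence a member of that hull. So $\mu^k$ is tail-trivial.

Finally, $\mathbb R^d$ acts on the finite set of extreme $\mathbb Z^d$-invariant Gibbs measures. A divisible group acts trivially on a finite set. ∎

## 8. Proofs of the theorems

### Proof of Theorem 1

*Small activity.* Suppose $z\le1/(2S)$. Couple two Gibbs measures and resample the colours successively in a large box, coupling the conditional Poisson processes maximally. Since $|e^{-\psi}-e^{-\psi'}|\le|\psi-\psi'|$ for nonnegative fields, each sweep multiplies the largest intensity of unmatched particles of any colour by at most $(S-1)z\le1/2$, away from the boundary. Let the box and then the number of sweeps grow. The two measures coincide.

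*Three classes.* Every sequence with $N\to\infty$ and $z\ge1/(2S)$ has a subsequence in case (I) or (II). The stable set is nonempty and colour-symmetric, and the construction of $\mu^k$ commutes with colour permutations.

By Proposition 13, for all sufficiently large $N$, every $z>0$ therefore has exactly one of the three descriptions in parts 1–3. Since stable indices belong to $\mathcal M$, for fixed $\epsilon>0$ and large $N$ all $z\le z_*-\epsilon$ are of the first kind and all $z\ge z_*+\epsilon$ are of the third.

*Densities.* In case (I), Proposition 11 and Poisson domination place each density of $\mu^k$, divided by $N$, within $\zeta+o(1)$ of $\rho_s^k(z_0)$. We may take $\zeta$ arbitrarily small. The measures do not depend on this choice, because they are the extreme translation-invariant states. This proves part 4.

*A single transition.* Fix a small $\epsilon$. On $[z_*-\epsilon,z_*+\epsilon]$, the total density of $\mu^1$, wherever it exists, exceeds that of $\mu^0$, wherever it exists, by at least $cN$. These densities are subgradients of a convex function. So if $\mu^0$ exists at $z$ and $\mu^1$ exists at $z'$ in this interval, then $z\le z'$.

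Hence there is $z_c$ for which parts 1 and 3 hold, and $z_c\to z_*$. Limits from the two sides give translation-invariant Gibbs measures at $z_c$ with different total densities. This excludes the first and third descriptions, and proves part 2.

The one-sided derivatives of $P_N$ in $\log z$ are total densities of limiting translation-invariant Gibbs measures. They agree for $z\ne z_c$ and differ at $z_c$. Convexity then gives continuous differentiability away from $z_c$.

*Location.* Take $z=z_c$, so that all $S+1$ indices are stable. Summing over contours in (15) gives
$$\mu_\Lambda^\omega(\mathcal A^k(\Lambda))\le e^{|\Lambda|}\mu_\Lambda^\omega(\Omega_k).$$
For cubes and fixed $N$, the left side is at least $e^{-O(|\partial\Lambda|)}$: fill the prescribed layer and leave the next layer empty. So the pressure restricted to $\Omega_k$ is at least $P_N-1$.

The change of measure (4), centred at $\rho^k(z_c)$, together with (14) gives
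$$P_N(z_c)\le-Nf_{z_c}(\rho^k(z_c))+C.$$
On the other hand, (1) gives $P_N(z_c)\ge-Nf_{z_c}(\rho^j(z_c))$ for every $j$. Thus
$$\big|f_{z_c}(\rho^0(z_c))-f_{z_c}(\rho^1(z_c))\big|\le C/N.$$
As a function of $\log z$, this difference vanishes at $z_*$ and has derivative $|\rho^1|-|\rho^0|>0$ there. Hence $|z_c-z_*|\le C/N$. ∎

### Proof of Theorem 2

If $\hat V\ge0$, the convergence is (7).

Conversely, suppose $\hat V(q)<0$ for some $q$. Write $\rho^0(z_*)=b\mathbf 1$. The mean-field equation gives
$$be^{(S-1)b}=z_*\ge\rho_1^1(z_*)>1,$$
where the last inequality was noted in the proof of Lemma 3. Hence $(S-1)b\to\infty$ as $S\to\infty$.

The profile $v(x)=(b+t\cos(q\cdot x))\mathbf 1$ has mean free energy
$$\min f_{z_*}+\frac{St^2}{4b}\big(1+(S-1)b\,\hat V(q)\big)+O(t^3).$$
For large $S$ and then small $t$, this is strictly below $\min f_{z_*}$. By (1), $P_N(z_*)/N$ exceeds $-\min f_{z_*}$ by a positive constant independent of $N$. ∎
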